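\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{sep-prop}{Separation Property}

\let\leq\leqslant
\let\geq\geqslant

\title{Dimension and cut vertices: the smallest tight examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trotter, Walczak and Wang proved that a poset whose blocks have dimension at most $d$ has dimension at most $d+2$.
Their tight examples come from the Product Ramsey Theorem, and they asked for examples of modest size.
We show that the smallest tight example has $(6+o(1))d$ points.
More precisely, the bound improves to $d+1$ for posets with at most $6d-37$ points, while dimension $d+2$ is attained with $6d+O(d^{9/10})$ points.
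We also give a short explicit construction with at most $18d+14$ points for every $d\geq 2$.
No Ramsey theory is used.
\end{abstract}

\maketitle

\section{Introduction}

All posets in this paper are finite, and we use the standard terminology of \cite{Tro-book} for linear extensions, realizers, dimension and cover graphs.
A \emph{block} of a poset $P$ is a subposet induced by a block of the cover graph of $P$, where bridges and isolated vertices count as blocks.

Trotter, Walczak and Wang \cite{TWW} proved that $\dim(P)\leq d+2$ when all blocks of $P$ have dimension at most $d$, and that equality can hold for every $d$.
Their examples are of Ramsey size, and they posed the construction of modest examples as a major challenge.
Let $f(d)$ be the least number of points in a poset of dimension $d+2$ whose blocks have dimension at most $d$.
Our main theorem shows that $f(d)=(6+o(1))d$.

\begin{theorem}
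\label{thm:main}
Let $d\geq 2$.
If every block of a poset $P$ has dimension at most $d$ and $|P|\leq 6d-37$, then $\dim(P)\leq d+1$.
The constant $6$ is best possible: we have
\[6d-36\leq f(d)\leq 6d+O(d^{9/10}).\]
Moreover, $f(d)\leq 18d+14$ for every $d\geq 2$.
\end{theorem}

Section~\ref{sec:background} reviews earlier work.
In Section~\ref{sec:essentials}, we express the effect of cut vertices as a condition on the realizers of a single block.
The inequality $\dim(P)\leq d+1$ is proved in Section~\ref{sec:upper}, and the two constructions are given in Section~\ref{sec:best}.
Section~\ref{sec:closing} records what is left open.

\section{Background motivation}
\label{sec:background}

Trotter and Moore \cite{TM77} showed that the largest dimension of a poset whose cover graph is a tree is $3$.
Felsner, Trotter and Wiechert \cite{FTW15} found a poset of dimension $4$ whose blocks are $17$ four-element ``diamonds'' of dimension $2$.
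These are the first two tight examples for the following theorem of \cite{TWW}, whose inequality we will use.

\begin{theorem}
\label{thm:TWW}
Let $d\geq 1$.
The largest dimension of a poset all of whose blocks have dimension at most $d$ is $d+2$.
\end{theorem}

The examples in \cite{TWW} have a diamond attached to every point of a very large $d$-dimensional grid.
We know of no smaller examples in the literature for general $d$.
From below, the only bound on $f(d)$ that we know of is $f(d)\geq 2d+4$, which follows from Hiraguchi's inequality \cite{Hir55}.

\begin{theorem}
\label{thm:Hir}
A poset of dimension $k\geq 3$ has at least $2k$ points.
\end{theorem}

Later work on blocks has taken other directions.
Boolean dimension is bounded in terms of its values on the blocks \cite{MMT}, whereas local dimension is not \cite{BGT}.
Abram and Segovia \cite{AS} proved that the dimension is at most $3$ when the cover graph has only one cycle.

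We use diamonds for the same purpose as \cite{FTW15,TWW}, and the tails of the next section come from \cite{TWW}.
Our second construction also builds on an argument of Bir\'o, Hamburger, P\'or and Trotter \cite[Example~1]{BHPT}.
They bound the dimension of the non-incidence poset of a projective plane by considering the highest point and the lowest line in each linear extension.

\section{Dimension theory essentials}
\label{sec:essentials}

A linear extension \emph{reverses} a pair $(x,y)$ if it puts $y$ below $x$.
A nonempty family of linear extensions of $P$ is a realizer exactly when every pair $(x,y)$ with $x\not\leq y$ in $P$ is reversed by some member.
Members may be repeated.
We write $U[X]$ and $D[X]$ for the up-set and the down-set generated by $X$.
Moving a down-set to the bottom of a linear extension, or an up-set to the top, gives another linear extension.

Let $W$ be a block of a connected poset $P$.
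Deleting the edges of $W$ from the cover graph leaves one component $T_w$ for each $w\in W$, called the \emph{tail} of $w$.
For $x\in T_u$ and $y\in T_v$ with $u\neq v$, we have $x\leq y$ if and only if $x\leq u<v\leq y$.

Now let $W$ be any poset, and let $M\subseteq W$ be a set of \emph{marked} points.
A \emph{marked realizer} of $(W,M)$ consists of linear extensions $(L_k)_{k\in J}$ of $W$, with $|J|=d+1$, and distinct labels $\alpha(w),\beta(w)\in J$ for each $w\in M$, such that
\[\text{every pair $(a,b)$ with $a\not\leq b$ is reversed by some $L_k$ with $k\notin\{\alpha(a),\beta(b)\}$.}\]
Here and below, an undefined label imposes no restriction.

\begin{proposition}
\label{pro:glue}
Let $W$ be a block of a connected poset $P$, suppose that all tails have dimension at most $d-1$, and let $M=\{w\in W\colon |T_w|>1\}$.
If $(W,M)$ has a marked realizer, then $\dim(P)\leq d+1$.
\end{proposition}

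\begin{proof}
Call $T_w-U[w]$ the \emph{low part} and $T_w-D[w]$ the \emph{high part} of $T_w$.
They are a down-set and an up-set of $P$, respectively.
For $w\in M$, choose a realizer of $T_w$ indexed by $J$ in which member $\alpha(w)$ begins with the low part and member $\beta(w)$ ends with the high part.

For $k\in J$, replace each marked $w$ in $L_k$ by the $k$th extension of $T_w$.
Then move the low parts with $\alpha(w)=k$ to the bottom and the high parts with $\beta(w)=k$ to the top.
At each end, arrange the parts so that the one from $T_v$ precedes the one from $T_u$ whenever $u<v$ in $W$.
This gives a linear extension $K_k$ of $P$ which preserves the chosen order on each tail.

Let $x\in T_u$ and $y\in T_v$, with $u\neq v$ and $x\not\leq y$.
If $u\not\leq v$, take $k\notin\{\alpha(u),\beta(v)\}$ such that $L_k$ reverses $(u,v)$.
Then $K_k$ reverses $(x,y)$.
If $u<v$, then either $x\not\leq u$ and $K_{\beta(u)}$ reverses $(x,y)$, or $v\not\leq y$ and $K_{\alpha(v)}$ does.
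\end{proof}

For the constructions, we need a converse involving three kinds of attachments at a point $w$.
A \emph{lower pendant} is a new point $x_w<w$, and an \emph{upper pendant} is a new point $z_w>w$.
A \emph{diamond} consists of both, together with a new point $y_w$ satisfying $x_w<y_w<z_w$.
The only other new relations are those implied by transitivity.

\begin{proposition}
\label{pro:labels}
Let $W$ have a least and a greatest element.
Form $P$ by making at most one attachment at each point of $W$, and fix a realizer of $P$.
There are members $\alpha(w)$, defined when $x_w$ exists, and $\beta(w)$, defined when $z_w$ exists, such that
\begin{enumerate}
\item $\alpha(w)\neq\beta(w)$ when $w$ has a diamond;
\item every pair $(a,b)$ in $W$ with $a\not\leq b$ is reversed by a member other than $\alpha(a)$ and $\beta(b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\alpha(w)$ to put $x_w$ below the least element of $W$, and $\beta(w)$ to put $z_w$ above the greatest.
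For a diamond, choose them to do this with $y_w$ as well, which gives (1).
For (2), replace $a$ by $x_a$ and $b$ by $z_b$ when these exist, and take a member reversing the resulting pair.
\end{proof}

\section{Proof of the upper bound}
\label{sec:upper}

Put $n=d-1$.
Let $W$ be a poset with a realizer $L_1,\ldots,L_d$ and a set $M$ of marked points.
The \emph{color} of a pair $(a,b)$ with $a\not\leq b$ is the least $i$ for which $L_i$ reverses it.
The $n$ colors $2,\ldots,d$ are \emph{nontrivial}.
If $(a,b)$ has a nontrivial color, then $a<b$ in $L_1$.

\begin{claim}
\label{cla:distinct}
Let $\emptyset\neq X\subseteq W$, and let $x_i$ be the lowest point of $X$ in $L_i$.
Suppose that $(x_i,b_i)$ has color $i$ for each $i$ in some set of colors.
Then the points $b_i$ are distinct and lie outside $U[X]$.
\end{claim}

\begin{proof}
The point $b_i$ is below all of $X$ in $L_i$, so $b_i\notin U[X]$.
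If $b_i=b_k$ with $i<k$, then $L_i$ reverses $(x_k,b_k)$, contrary to the definition of color.
\end{proof}

Given a marked realizer and an unmarked point $\rho$, call $S\subseteq J$ a \emph{support} of $\rho$ if, for all pairs of the form $(\rho,b)$ or $(a,\rho)$, the index $k$ in the definition of a marked realizer can be taken from $S$.
The next lemma produces a marked realizer by replacing $L_1$ with two modified copies.

\begin{lemma}
\label{lem:split}
Split $L_1$ into an initial segment $G$ and a final segment $H$.
Let $X$ be the set of $x\in M\cap H$ for which all nontrivial colors occur on pairs $(x,b)$.
Dually, let $Y$ be the set of $y\in M\cap G$ for which all nontrivial colors occur on pairs $(a,y)$.
Let $\rho$ be an unmarked point lying above $Y$ and below $X$ in $L_1$.
Suppose that for each $Z\in\{G,H\}$, there is an integer $0\leq\sigma_Z<n$ with
\[|Z|\leq n+\sigma_Z\quad\text{or}\quad|M\cap Z|\leq\sigma_Z.\]
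Then $(W,M)$ has a marked realizer in which $\rho$ has a support of size at most $\sigma_G+\sigma_H+2$.
\end{lemma}

\begin{proof}
The extensions will be $L_+,L_-,L_2,\ldots,L_d$.
We have $U[X]\subseteq H$, and if $X\neq\emptyset$, then Claim~\ref{cla:distinct} gives $n$ points in $H-U[X]$.
Under either hypothesis on $H$, therefore,
\begin{equation}
\label{eq:few}
|M\cap U[X]|\leq\sigma_H.
\end{equation}
Let $S_0$ be the set of nontrivial colors of pairs $(\rho,b)$ with $b\in H$.
Set $X_1=X$ if $|S_0|\leq\sigma_H$, and $X_1=X\cup\{\rho\}$ otherwise.
Let $N=M\cap H\cap U[X_1]$.
Then $|N|<n$.
This is clear when $X_1=X$ or $|M\cap H|\leq\sigma_H$.
In the remaining case, $|H|\leq n+\sigma_H$, and Claim~\ref{cla:distinct} gives $|S_0|>\sigma_H$ points in $H-U[X_1]$.

We remove the points of $X_1$ one at a time.
Given $X_t\neq\emptyset$, let $x_i$ be its lowest point in $L_i$.
Call a nontrivial color $i$ \emph{obstructed} if $x_i\neq\rho$ and $(x_i,b)$ has color $i$ for some $b\in N$, called a \emph{witness}.
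By Claim~\ref{cla:distinct}, different colors have different witnesses, so some nontrivial color $i$ is unobstructed.
Choose one, with $x_i\neq\rho$ if possible, and put $X_{t+1}=X_t-\{x_i\}$.
If $x_i\neq\rho$, set $\alpha(x_i)=i$.

For each marked $a\in H-X$, let $\alpha(a)$ be a nontrivial color that occurs on no pair $(a,b)$.
Set $\beta=+$ on $N$ and $\beta=-$ on the other marked points of $H$.
To obtain $L_+$, sort the points in increasing order of how many of the up-sets
\[H\cup U[\rho]\supseteq U[X_1]\supseteq U[X_2]\supseteq\cdots\]
contain them, breaking ties as in $L_1$.
The dual construction on $G$, with $+$ and $-$ exchanged, defines $L_-$ and the labels on $M\cap G$.
There, $\beta$ is a nontrivial color and $\alpha\in\{+,-\}$.

We check that this is a marked realizer.
Let $(a,b)$ have a nontrivial color $i$.
We can use $L_i$ unless $i=\alpha(a)$ or $i=\beta(b)$, and by duality we assume the former.
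Then $a$ was removed from some $X_t$ using color $i$.
Thus $b\in H-N$ and $b\notin U[X_t]$.
So $L_+$ reverses $(a,b)$, and $\beta(b)\neq+$.

Next, let $(a,b)$ have color $1$.
Suppose that $a,b\in H$, so that $\alpha(a)\notin\{+,-\}$.
If $b\notin U[X_1]$, then $L_+$ reverses the pair and $\beta(b)\neq+$.
If $b\in U[X_1]$, then $\beta(b)\neq-$ and $\rho\leq b<a$ in $L_1$.
Hence $a\notin G\cup D[\rho]$, and $L_-$ reverses the pair.
The case $a,b\in G$ is dual.
Finally, if $a\in H$ and $b\in G$, then neither label is $+$ or $-$.
Either $b\notin U[\rho]$ and we use $L_+$, or $a\notin D[\rho]$ and we use $L_-$.

By duality, it remains to find a set $S_H$ of at most $\sigma_H$ nontrivial colors such that $S_H\cup\{+\}$ serves all pairs $(\rho,b)$ with $\rho\not\leq b$.
The index $+$ serves if $b\in G$.
It also serves if $b\in H$ and the pair has color $1$, since then $b\notin U[X_1]$.
So we consider only pairs of nontrivial color with $b\in H$.
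For these, $\beta(b)$ is not a color.
If $X_1=X$, take $S_H=S_0$.

Otherwise, consider the step $t$ at which $\rho$ was removed.
At this step, $x_i=\rho$ for every unobstructed nontrivial color $i$.
For each obstructed color $i$, choose a witness $b$.
Since $b<x_i<\rho$ in $L_i$, it lies in $N-U[\rho]$.
Let $S_H$ consist of the obstructed colors and the colors of the pairs $(\rho,b)$ for the remaining points $b$ of $N-U[\rho]$.
As $N-U[\rho]\subseteq M\cap U[X]$, these colors are nontrivial, and \eqref{eq:few} gives $|S_H|\leq\sigma_H$.
The set $S_H$ serves $(\rho,b)$ if $b\in N$ or the color of the pair is obstructed.
In all other cases, $b\notin U[X_t]$ and $\beta(b)\neq+$, so the index $+$ serves.
\end{proof}

\begin{lemma}
\label{lem:marked}
Let $\dim(W)\leq d$ and $M\subseteq W$.
\begin{enumerate}
\item If $|W|\leq 4d-7$ or $|M|\leq 2d-4$, then $(W,M)$ has a marked realizer.
\item Let $\rho\in W-M$, and let $0\leq\sigma<n$ be an integer.
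If $|W|\leq 2n+\sigma$ or $|M|\leq\sigma$, then $(W,M)$ has a marked realizer in which $\rho$ has a support of size at most $\sigma+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), split $L_1$ so that $|G|\leq 2n-1$ and $|H|\leq 2n-2$, or so that each segment has at most $n-1$ marked points.
Insert a new unmarked point $\rho$ as the first point of $H$ in $L_1$, and anywhere in $L_2,\ldots,L_d$.
Apply Lemma~\ref{lem:split} to the intersection of these orders with $\sigma_G=\sigma_H=n-1$, and then delete $\rho$.

For (2), if $|M|\leq\sigma$, let $H$ start at $\rho$ and take $\sigma_Z=|M\cap Z|$.
Now suppose that $|W|\leq 2n+\sigma$.
If $\rho$ is among the last $n$ points of $L_1$, let $H$ consist of the last $\min(n,|W|)$ points.
Then $X=\emptyset$, and we take $\sigma_H=0$ and $\sigma_G=\sigma$.
The case that $\rho$ is among the first $n$ points is dual.
Otherwise, let $H$ start at $\rho$ and take $\sigma_Z=|Z|-n$.
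\end{proof}

We now prove the first statement of Theorem~\ref{thm:main}.
Let $P$ have at most $6d-37$ points, so that $d\geq 7$, and let its blocks have dimension at most $d$.
We may assume that $P$ is connected, since a poset of dimension at least $3$ has a component of the same dimension.
Call a block \emph{large} if its dimension is at least $d-4$.
By Theorem~\ref{thm:TWW}, a poset with no large block has dimension at most $d-3$.
By Theorem~\ref{thm:Hir}, a large block has at least $2d-8$ points.
Two blocks share at most one point, so three large blocks would cover at least $6d-27$ points.
Thus we may assume that $P$ has one or two large blocks.

Suppose that $W$ is the only large block, and mark the points with nontrivial tails.
Since $|W|+|M|\leq|P|<(4d-6)+(2d-3)$, Lemma~\ref{lem:marked}(1) and Proposition~\ref{pro:glue} give $\dim(P)\leq d+1$.

Suppose then that there are two large blocks, $W_1$ and $W_2$.
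For $h=1,2$, let $\rho_h\in W_h$ be the point whose tail contains the other large block.
Obtain $P_h$ from $P$ by deleting this tail except for $\rho_h$, and let $Q$ be the intersection of the two tails.
So $P$ consists of $Q$ with $P_1$ and $P_2$ attached at $\rho_1$ and $\rho_2$, which may coincide.
Note that $\dim(Q)\leq d-3$.

Let $M_h$ be the set of points of $W_h$ with nontrivial tails in $P_h$, and put $\sigma_h=\lceil|P_h|/2\rceil-(d-4)\geq 0$.
Since $|P_1|+|P_2|\leq|P|+1$, we have $\sigma_1+\sigma_2\leq d-9$.
Also, $|W_h|+|M_h|\leq|P_h|\leq 2n+2\sigma_h$, so Lemma~\ref{lem:marked}(2) applies to $W_h$, $M_h$, $\rho_h$ and $\sigma_h$.
Enlarge the resulting support to a set $S_h$ of size $\sigma_h+3$.
We can index both marked realizers by one set $J$ so that $S_1$ and $S_2$ are disjoint, and then at least four indices lie in neither.

Build a realizer $(K^h_k)_{k\in J}$ of $P_h$ as in Proposition~\ref{pro:glue}.
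In doing so, put first the moved low parts of the tails $T_w$ with $w>\rho_h$, and call their points \emph{sunk} at $k$.
Put last the moved high parts of the tails with $w<\rho_h$, and call their points \emph{lifted} at $k$.
This is compatible with the required order of the parts.
The construction has the following properties and their duals.
\begin{enumerate}
\item[(a)] The points lifted at $k$ form a final segment of $K^h_k$ and are incomparable to $\rho_h$.
\item[(b)] A point lifted at $k$ is below $\rho_h$ in all other members.
\item[(c)] If $x\in P_h$ and $x\not\leq\rho_h$, then $x$ is lifted at some index, or $x>\rho_h$ in $K^h_k$ for some $k\in S_h$.
\end{enumerate}
To see (c), let $x\in T_w$.
If $w<\rho_h$, then $x$ is in the high part of $T_w$.
Otherwise, apply the definition of a support to $(w,\rho_h)$.

Choose a realizer of $Q$ indexed by $J$ with four special members, indexed outside $S_1\cup S_2$: for each $h$, one ends with $U[\rho_h]$ and one begins with $D[\rho_h]$.
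For $k\in J$, form $K_k$ from the $k$th member as follows.
Substitute $K^1_k$ for $\rho_1$, and then $K^2_k$ for $\rho_2$.
If $k\in S_h$, move the points of $P_h$ preceding $\rho_h$ to the bottom and those following $\rho_h$ to the top.
Finally, move all points sunk at $k$ to the bottom and all points lifted at $k$ to the top.
The sets moved down are down-sets of $P$, and those moved up are up-sets.
So $K_k$ is a linear extension of $P$, and it preserves the chosen orders on $Q$, $P_1$ and $P_2$.

Let $x\not\leq y$, where none of $Q,P_1,P_2$ contains both points.
Suppose first that $x\in P_1$ and $x\not\leq\rho_1$.
If $y$ is never lifted, then (c) provides a member reversing $(x,y)$.
If $y$ is lifted at some index, then $y\in P_2$.
By (b), its dual and $|S_2|\geq 3$, there is $k\in S_2$ such that $y<\rho_2$ in $K^2_k$ and $x$ is not sunk at $k$.
Then $K_k$ reverses $(x,y)$.

For any point $z$, write $z'=z$ if $z\in Q$ and $z'=\rho_h$ if $z\in P_h$.
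By symmetry and duality, only the case $x\leq x'$ and $y'\leq y$ remains.
Here $x'\not\leq y'$, and one of $x',y'$ is $\rho_1$ or $\rho_2$.
So a special member reverses $(x',y')$.
By (a), $x$ is not sunk and $y$ is not lifted, so the corresponding $K_k$ reverses $(x,y)$.
Hence $\dim(P)\leq d+1$.

\section{Proof that the constant is best possible}
\label{sec:best}

In both constructions, $W$ is a subposet of $\mathbb{Z}^I$ with $|I|=d\geq 2$, and $P$ arises by attaching pendants and diamonds.
Thus all blocks of $P$ have dimension at most $d$, and by Theorem~\ref{thm:TWW}, it suffices to rule out a realizer of size $d+1$.
Labels always refer to Proposition~\ref{pro:labels}.
We write $\langle c;t\rangle_i$ for the vector with $t$ in coordinate $i$ and $c$ in all others.
The two proofs share the following claims.

\begin{claim}
\label{cla:triangle}
Let $p,q,r\in W$ satisfy $p\not\leq q$, $q\not\leq r$ and $p\not\leq r$.
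Suppose that the pairs $(p,q)$, $(q,r)$ and $(p,r)$ are reversed only within a set $\mathcal S$ of two members of the realizer.
Then $\alpha(p),\alpha(q),\beta(q),\beta(r)$ cannot all belong to $\mathcal S$.
\end{claim}

\begin{proof}
Otherwise, the three pairs force $\alpha(q)=\beta(r)=\alpha(p)=\beta(q)$.
\end{proof}

\begin{claim}
\label{cla:end}
Suppose that $w$ has a diamond, and that for each $i\in I$, the point $v_i\not\geq w$ has an upper pendant.
Let $V=\{w\}\cup\{v_i\colon i\in I\}$, and let $a_i\in W$ satisfy $a_i\not\leq v$ for all $i\in I$ and $v\in V$.
Then $P$ has no realizer $\{K\}\cup\{K_i\colon i\in I\}$ in which each pair $(a_i,v)$ is reversed only by $K_i$, and each pair $(w,v_i)$ only by $K_i$ or $K$.
\end{claim}

\begin{proof}
The pairs $(a_i,v)$ force $\beta(v)=K$ for all $v\in V$.
Hence $\alpha(w)=K_i$ for some $i$.
Then no member other than $\alpha(w)$ and $\beta(v_i)$ reverses $(w,v_i)$.
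\end{proof}

\subsection*{An example with at most $18d+14$ points}

Let $q$ and $w$ be the constant vectors with entries $0$ and $3$.
Let $W$ consist of $q$, $\pm w$, the constant vectors with entries $\pm5$, and, for each $i\in I$, the vectors
\begin{gather*}
a_i^t=\langle-5;t\rangle_i\quad(t=-3,-1,2,4,5),\qquad b_i^t=\langle5;t\rangle_i\quad(t=-5,-4,-2,1,3),\\
p_i=\langle-4;1\rangle_i,\qquad r_i=-p_i,\qquad v_i=\langle4;2\rangle_i,\qquad -v_i.
\end{gather*}
Attach lower pendants at $p_i$ and $-v_i$, upper pendants at $r_i$ and $v_i$, and diamonds at $q$ and $\pm w$.
The resulting poset $P$ has at most $18d+14$ points, and negation shows that it is self-dual.

Suppose that $P$ has a realizer of size $d+1$.
A member has \emph{type} $i$ if it reverses some pair $(a_i^t,b_i^{t'})$.
Every type occurs, and no member has two types, because $a_i^t\leq b_k^{t'}$ for $i\neq k$.
So there is an index $j$ such that each type $i\neq j$ belongs to exactly one member $K_i$.
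Let $\mathcal S$ consist of the other two members.
For $i\neq j$ and $t\in\{-4,-2,1,3\}$, the member $K_i$ reverses $(a_i^{t+1},b_i^t)$.
Thus, for $z,z'\in W$,
\begin{equation}
\label{eq:sep}
z(i)\leq t<z'(i)\quad\Longrightarrow\quad z\leq b_i^t<a_i^{t+1}\leq z'\text{ in }K_i.
\end{equation}

By \eqref{eq:sep}, Claim~\ref{cla:triangle} applies to $p_j,q,r_j$.
By duality, we may assume that $\alpha(z)=K_k$ for some $z\in\{p_j,q\}$ and $k\neq j$.
The pair $(z,b_k^{-5})$ is reversed by a member $K\neq K_k$, and \eqref{eq:sep} shows that $K\in\mathcal S$.
As $K$ does not have type $k$, we have $a_i^t\leq b_k^{-5}<z$ in $K$ for all $i$ and $t$.

In $W$, the point $z$ is below $w$, all $v_i$, $b_j^1$ and $b_j^3$.
So $K$ puts all these points above every $a_i^t$.
In particular, $(a_j^2,b_j^1)$ and $(a_j^4,b_j^3)$ are reversed by the other member of $\mathcal S$, which we call $K_j$.
Now \eqref{eq:sep} holds for $t\in\{1,3\}$ and every $i\in I$.
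This contradicts Claim~\ref{cla:end} with $a_i=a_i^5$, and proves that $f(d)\leq 18d+14$.

\subsection*{An example with $6d+O(d^{9/10})$ points}

We keep six points for each coordinate: $a_i$, $b_i$, and $\pm v_i$ with their pendants.
All other points will be shared among many coordinates.

Let $d$ be large.
Choose a prime $\pi$ with $d^{2/5}\leq\pi\leq 2d^{2/5}$, and put $s=\lceil 2d^{1/10}\rceil$ and $\zeta=\lceil3\pi^{2/3}\rceil$.
Let $F$ be the field of order $\pi$, and fix $Z\subseteq F$ with $|Z|=\zeta$.
Let $I$ be any set of $d$ triples $(x,y,\lambda)$ with $x,y\in\{1,\ldots,s\}$ and $\lambda=(\xi,\eta)\in(F-Z)\times F$.
Partition $I$ into \emph{sheets} according to $(x,y)$, and further into \emph{groups} according to $(x,y,\xi)$.

We first define objects called rows and columns.
For each sheet, take one copy of $F^2$ as rows and another as columns.
The row $(\xi,\eta)$ is \emph{incident} to the column $(\xi',\eta')$ if $\eta+\eta'=\xi\xi'$.
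Each row is incident to $\pi$ columns.
Two rows share at most one column, and none if their first entries agree.
The same holds with rows and columns exchanged.
We retain only
\begin{enumerate}
\item the \emph{main} row $a_i=(\xi,\eta)$ and the \emph{main} column $b_i=(\xi,\xi^2-\eta)$, for each index $i=(x,y,(\xi,\eta))$ of the sheet;
\item the \emph{dummy} rows and columns, which are those with first entry in $Z$.
\end{enumerate}
Let $E$ be the set of incident pairs of retained objects with at least one main end, excluding the pairs $a_ib_i$.
Note that $a_ib_k\notin E$ when $i$ and $k$ are in the same group.

For each group, take a $112$-partite $112$-uniform hypergraph on $O(\pi^{3/4})$ new vertices, with one edge for each index of the group and no Berge cycle of length $2$, $3$ or $4$.
The usual greedy argument supplies one.
Let $\Delta=\lceil\pi^{1/4}\rceil$, and form each new edge by choosing from each part a vertex of degree less than $\Delta$ at distance more than $3$ from the vertices already chosen for that edge.
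Since there are at most $\pi$ edges, each choice excludes at most $\pi/\Delta+O(\Delta^3)=O(\pi^{3/4})$ vertices.

Assign eight parts to each \emph{level} $t\in\{-7,\ldots,6\}$.
The vertices in four of them are \emph{auxiliary rows}, and those in the other four are \emph{auxiliary columns}.
Let $\Sigma_i$ consist of $a_i$, $b_i$ and the edge indexed by $i$.
Then $|\Sigma_i\cap\Sigma_k|\leq1$ for $i\neq k$.

Turn the rows and columns into vectors by prescribing coordinate $i$ as follows.
\[
\begin{array}{lr|lr}
\text{row}&\text{value}&\text{column}&\text{value}\\\hline
a_i&8&b_i&-8\\
\text{auxiliary, level $t$, in }\Sigma_i&t+1&\text{auxiliary, level $t$, in }\Sigma_i&t\\
a\text{ with }ab_i\in E&-7&b\text{ with }a_ib\in E&7\\
\text{any other}&-8&\text{any other}&8
\end{array}
\]
We continue to distinguish objects that receive the same vector.
Let $\Gamma$ be the graph joining a row $a$ to a column $b$ when $a\not\leq b$.
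It contains $E$, and each of its other edges lies inside some $\Sigma_i$.

For $j=(x,y,\lambda)\in I$ and $c\in\{-1,1\}$, define vectors $p_j^c,q_j^c,r_j^c$ by the following values in coordinate $(x',y',\lambda')$, where $\varepsilon=1$ if $\lambda'=\lambda$ and $\varepsilon=-1$ otherwise.
\[
\begin{array}{c|ccc}
&p_j^c&q_j^c&r_j^c\\\hline
x'=x,\ y'=y&c+\varepsilon&c&c-\varepsilon\\
x'\neq x,\ y'=y&c+\varepsilon&4&5\\
x'=x,\ y'\neq y&-5&-4&c-\varepsilon\\
x'\neq x,\ y'\neq y&-5&0&5
\end{array}
\]
Let $a'_j$ have value $3$ where $(y',\lambda')=(y,\lambda)$ and $-8$ elsewhere.
Let $b'_j$ have value $-3$ where $(x',\lambda')=(x,\lambda)$ and $8$ elsewhere.
Each of these five vectors depends on only two of $x,y,\lambda$, so there are $O(s\pi^2)$ distinct ones in total.
Finally, let $v_i=\langle7;5\rangle_i$, and let $w$ be the constant vector with entries $6$.

Let $W$ consist of all the vectors just defined, together with $-w$, all $-v_i$, and the constant vectors with entries $\pm8$.
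Attach upper pendants at the $v_i$, lower pendants at the $-v_i$, and a diamond at each of the distinct vectors $p_j^c,q_j^c,r_j^c,\pm w$.
The resulting poset satisfies
\[|P|\leq 6d+O(s^2\zeta\pi+s^2\pi^{7/4}+s\pi^2)=6d+O(d^{9/10}).\]
The rules of the construction are invariant under negation combined with exchanging rows with columns and $x$ with $y$.
We may therefore argue by duality.

\begin{claim}
\label{cla:cycle}
Every $4$-cycle of $\Gamma$ lies inside some $\Sigma_i$.
\end{claim}

\begin{proof}
The incidence graph has no $4$-cycle, so the cycle has an auxiliary vertex, say a row.
Its two neighbors belong to its group.
So does the fourth vertex, since otherwise it would be incident to two main columns with the same first entry.
Thus the cycle avoids $E$, and each of its edges lies in some $\Sigma_i$.
These sets coincide, because there are no Berge cycles of length at most $4$.
\end{proof}

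Suppose that $P$ has a realizer of size $d+1$.
For a member $K$, let $\tau(K)$ be its highest row and $\kappa(K)$ its lowest column, with ties broken arbitrarily.
If $K$ reverses an edge $ab$ of $\Gamma$, then it also reverses $\tau(K)b$, $a\kappa(K)$ and $\tau(K)\kappa(K)$.
So all edges reversed by $K$ belong to one sheet, and we say that $K$ \emph{lives} there.
By Claim~\ref{cla:cycle}, each edge $ab$ reversed by $K$ satisfies
\begin{equation}
\label{eq:center}
a=\tau(K),\quad\text{or}\quad b=\kappa(K),\quad\text{or}\quad\{a,b,\tau(K),\kappa(K)\}\subseteq\Sigma_i\text{ for some }i.
\end{equation}

\begin{claim}
\label{cla:centers}
Every main row is $\tau(K)$ for some $K$, and every main column is $\kappa(K)$ for some $K$.
\end{claim}

\begin{proof}
Consider a sheet with $\ell$ indices in which at most $\ell+1$ members live.
Let $A$ and $B$ be the sets of its main rows and main columns that do not occur as $\tau(K)$ and $\kappa(K)$ for these members.
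We show that $A=B=\emptyset$.
It then follows that every sheet has at least as many members as indices.
Hence no sheet has more than one extra member, and the claim holds.

Suppose, by symmetry, that $m=|A|\geq\max(|B|,1)$.
Let $T$ be the set of dummy columns incident to a row of $A$.
No edge of $E$ lies in a set $\Sigma_i$, so by \eqref{eq:center}, each column of $T$ is $\kappa(K)$ for a member living in the sheet.
Therefore $|T|\leq|B|+1\leq m+1$.

Each row has $\zeta$ incident dummy columns, and two rows share at most one.
The Cauchy--Schwarz inequality gives $(\zeta m)^2\leq|T|(\zeta m+m(m-1))$.
If $m\leq\zeta^2/4$, this yields $|T|\geq3m$, a contradiction.

So $m>\zeta^2/4\geq2\pi$.
For each of the $\pi^2$ original columns $b$, let $e(b)$ count the incident rows of $A$.
Then $\sum_b e(b)=\pi m$ and $\sum_b e(b)^2\leq\pi m+m^2$, whence $\sum_b(e(b)-m/\pi)^2\leq\pi m$.
The number of columns with $e(b)\leq1$ is thus at most
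\[4\pi^3/m<16\pi^3/\zeta^2\leq\tfrac{16}{27}\zeta\pi.\]
On the other hand, \eqref{eq:center} shows that no edge of $E$ joins $A$ to $B$, so $e(b)\leq1$ on $B$.
Together with the dummy columns outside $T$, this gives $|B|+\zeta\pi-|T|\geq\zeta\pi-1$ such columns, again a contradiction.
\end{proof}

Call an auxiliary row or column \emph{good} if it is never $\tau(K)$ or $\kappa(K)$.
By Claim~\ref{cla:centers}, at most one auxiliary row and one auxiliary column fail to be good.
A \emph{step} of $\Sigma_i$ is a pair $(a,b)$ consisting of a good row and a good column of the same level in $\Sigma_i$.
A member $K$ has \emph{type} $i$ if it reverses a step of $\Sigma_i$.
In that case, \eqref{eq:center} gives $\tau(K),\kappa(K)\in\Sigma_i$.
Consequently, $K$ has no other type, and, by \eqref{eq:center} again, it reverses no pair $(a_k,b_k)$ with $k\neq i$.

Every type occurs, so there are two possibilities.
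If some type $j$ occurs twice, call this index $j$ \emph{admissible}.
Otherwise, there is a \emph{spare} member with no type.
We then fix a sheet outside which the spare reverses no edge, and call all its indices admissible.
For an admissible $j$, each type $i\neq j$ belongs to a unique member $K_i$, which reverses all steps of $\Sigma_i$.
Let $\mathcal S$ consist of the other two members.
Together they reverse all steps of $\Sigma_j$, and they reverse no edge outside the sheet of $j$.

The following property takes the place of \eqref{eq:sep}.
Say that $i$ \emph{separates} $(z,z')$ at level $t$ if each of the inequalities $z(h)\leq t$ and $z'(h)\geq t+1$ holds for $h=i$ and fails for at most one $h$ in the sheet of $i$.

\begin{sep-prop}
Suppose that $i$ separates $(z,z')$ at level $t$, and let $k\neq i$.
If $K$ reverses every step of $\Sigma_i$ of level $t$ whose row is outside $\Sigma_k$, then $z<z'$ in $K$.
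\end{sep-prop}

Indeed, an auxiliary row of level $t$ in $\Sigma_i$ is below $z'$ unless it lies in $\Sigma_h$ for the exceptional index $h$.
Of the four such rows, at most one lies in $\Sigma_h$, at most one lies in $\Sigma_k$, and at most one is not good.
Let $a$ be a remaining one.
Similarly, there is a good column $b\geq z$ of level $t$ in $\Sigma_i$.
Then $z\leq b<a\leq z'$ in $K$.

\begin{claim}
\label{cla:spare}
Let $j$ be admissible, and let $c\in\{-1,1\}$.
Then there is a spare member, and for some $k\neq j$ in the sheet of $j$, one of the following holds in the spare:
\begin{enumerate}
\item $b'_k<z<a_k$ for some $z\in\{p_j^c,q_j^c\}$;
\item $b_k<z<a'_k$ for some $z\in\{q_j^c,r_j^c\}$.
\end{enumerate}
\end{claim}

\begin{proof}
The second table shows that every $i\neq j$ separates each of $(p_j^c,q_j^c)$, $(q_j^c,r_j^c)$ and $(p_j^c,r_j^c)$ at some level, while the three values in coordinate $j$ are $c+1,c,c-1$.
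So Claim~\ref{cla:triangle} applies.
We assume that $\alpha(z)=K_k$ for some $z\in\{p_j^c,q_j^c\}$ and $k\neq j$, and derive (1).
The dual case gives (2).
Note that all coordinates of $z$ lie between $-5$ and $4$.

Let $B=\{b_k,b'_k\}$ if $k$ is in the sheet of $j$, and let $B=\{b_k\}$ otherwise.
For $b\in B$, coordinate $k$ shows that $z\not\leq b$.
Every $i\neq k$ separates $(z,b)$ at level $4$, except when $b=b'_k$ and $b'_k(i)=-3$.
In that case, the sheet of $i$ falls under the third line of the second table, and $i$ separates the pair at level $-4$.
Since $\alpha(z)=K_k$, each pair $(z,b)$ with $b\in B$ is therefore reversed by a member of $\mathcal S$.

Consider the steps $(a^*,b^*)$ of $\Sigma_j$ of levels $4$ and $6$ with $a^*\notin\Sigma_k$.
They satisfy $z\leq b^*$ and $a^*\leq b$ for all $b\in B$.
So a member reversing one of the pairs $(z,b)$ reverses none of these steps.
It follows that one member $K\in\mathcal S$ puts $z$ above all of $B$, and that the other, which we call $K_j$, reverses all these steps.

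Let $V=\{w\}\cup\{v_i\colon i\in I\}$.
Every $h\neq i$ separates $(w,v_i)$ at level $6$, and separates $(a_i,v)$ at level $4$ for each $v\in V$.
Hence $K_h$ reverses none of these pairs, even when $h=j$.
Since $z\leq v$ for all $v\in V$, Claim~\ref{cla:end} implies that $z<a_i$ in $K$ for some $i$.

Now $K$ reverses $(a_i,b_k)$, so $i$ and $k$ are in the sheet of $j$.
Thus $b'_k<z<a_i$ in $K$.
As $a_h\leq b'_k$ for every $h\neq k$ in this sheet, we have $i=k$.
Finally, $K$ reverses $(a_k,b_k)$, so it does not have type $j$.
It is therefore the spare.
\end{proof}

So the spare exists, and all indices of the fixed sheet are admissible.
For distinct $k$ and $k'$ in this sheet, we have
\[a_{k'}\leq b'_k,\qquad a'_{k'}\leq b_k,\qquad a'_{k'}\leq b'_k\qquad\text{in }W.\]
By the first two inequalities, the spare reverses at most one pair $(a_k,b'_k)$ and at most one pair $(a'_k,b_k)$ with $k$ in the sheet.

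Apply Claim~\ref{cla:spare} with $c=1$, taking $j$ to be the index of the reversed pair of the first kind if there is one, and any admissible index otherwise.
Alternative (1) is impossible, so the spare has $b_{k'}<z^+<a'_{k'}$ for some $k'$ and some $z^+\in\{q_j^1,r_j^1\}$.
Apply the claim again with $c=-1$ and the admissible index $k'$.
This time (2) is impossible, so the spare has $b'_k<z^-$ for some $k\neq k'$ and some $z^-\in\{p_{k'}^{-1},q_{k'}^{-1}\}$.
Since $j$ and $k'$ lie in the same sheet, the second table gives $z^-\leq z^+$ in $W$.
In the spare, we now have
\[z^+<a'_{k'}\leq b'_k<z^-\leq z^+.\]
This contradiction shows that $\dim(P)=d+2$, and Theorem~\ref{thm:main} is proved.

\section{Closing comments}
\label{sec:closing}

The proof also explains the constant $6$.
Suppose that $d\geq7$ and that a tight example has only one block of dimension at least $d-4$, as is the case in \cite{TWW}.
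By Lemma~\ref{lem:marked}(1) and Proposition~\ref{pro:glue}, this block has at least $4d-6$ points, and at least $2d-3$ of them are cut vertices.
Our second construction meets both bounds asymptotically.

We have not determined the second-order term of $f(d)$.
The exponent $9/10$ comes from our choice of incidence graph and hypergraph, and we have no reason to think it is optimal.
It would be interesting to know whether $f(d)-6d$ is unbounded.

\begin{thebibliography}{9}

\bibitem{AS}
A.~Abram and A.~Segovia, Dimension of unicycle posets, arXiv:2505.16837.

\bibitem{BHPT}
C.~Bir\'o, P.~Hamburger, A.~P\'or and W.~T. Trotter, Forcing posets with large dimension to contain large standard examples, \emph{Graphs Combin.} 32 (2016), 861--880.

\bibitem{BGT}
B.~Bosek, J.~Grytczuk and W.~T. Trotter, Local dimension is unbounded for planar posets, \emph{Electron. J. Combin.} 27 (2020), \#P4.28.

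\bibitem{FTW15}
S.~Felsner, W.~T. Trotter and V.~Wiechert, The dimension of posets with planar cover graphs, \emph{Graphs Combin.} 31 (2015), 927--939.

\bibitem{Hir55}
T.~Hiraguchi, On the dimension of orders, \emph{Sci. Rep. Kanazawa Univ.} 4 (1955), 1--20.

\bibitem{MMT}
T.~M\'esz\'aros, P.~Micek and W.~T. Trotter, Boolean dimension, components and blocks, arXiv:1801.00288.

\bibitem{Tro-book}
W.~T. Trotter, \emph{Combinatorics and Partially Ordered Sets: Dimension Theory}, Johns Hopkins University Press, 1992.

\bibitem{TM77}
W.~T. Trotter and J.~I. Moore, The dimension of planar posets, \emph{J. Combin. Theory Ser. B} 22 (1977), 54--67.

\bibitem{TWW}
W.~T. Trotter, B.~Walczak and R.~Wang, Dimension and cut vertices: an application of Ramsey theory, in \emph{Connections in Discrete Mathematics}, Cambridge University Press, 2018, 187--199; arXiv:1505.08162.

\end{thebibliography}

\end{document}
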